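# Stretched-exponential cycles above the feedback transition in XOR Boolean networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study random Boolean networks in which a fraction $\gamma$ of the $N$ nodes is regulated by $k$ inputs through XOR functions. Ciandrini *et al.* argued from simulations and mean-field theory that the dynamics turns chaotic at $\gamma=1/k$, where extensive feedback appears. We prove that the two transitions coincide. Below $1/k$ the longest cycle is bounded in probability. For every $1/k<\gamma<1$, with probability tending to one, almost all initial conditions reach a cycle of length at least $2^{N^\tau}$, where $\tau>0$ is an absolute constant. The proof follows the entropy of the linear response while nodes are removed one at a time. It shows that the response is asymptotically uniform over very large finite fields, which forces an eigenvalue of large multiplicative order.

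## I. Introduction

Random Boolean networks were proposed by Kauffman as minimal models of gene regulation [1, 2]. Their attractors stand for recurrent patterns of expression, and attractor length is the classical way to tell order from chaos. Ciandrini, Maffi, Motta, Bassetti and Cosentino Lagomarsino [3] considered a version with XOR functions in which only a fraction $\gamma$ of the nodes is regulated. Using Leaf Removal, they found that an extensive feedback core emerges at $\gamma_c=1/k$. They concluded that cycles become exponentially long at the same point. That conclusion rests on simulations with a cutoff on the period, since a large core does not by itself force a long cycle.

Rigorous results on long cycles concern other regimes. Lynch proved that the *mean* cycle length of critical two-input networks is superpolynomial [4]. Typical critical one-input networks have periods $\exp[(\frac18+o(1))\ln^2N]$ [5]. Exponentially long activity is known for a supercritical annealed approximation, which is a stochastic process [6]. Very long periods occur on single loops with an extra XOR link, which are shift registers [7]. We know of no superpolynomial lower bound for the period of a typical supercritical network of bounded in-degree.

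For XOR functions the problem is to bound the order of a random matrix over $GF(2)$. The order of a uniform matrix is understood [8], and there are universality results for characteristic polynomials of dense matrices [9, 10]. For sparse matrices the theory concerns the rank [11]. Here each row contains only $O(\ln N)$ random bits, while we need to estimate probabilities as small as $2^{-N^\tau}$ to within a factor $1+o(1)$.

Our main result is the following.

**Theorem.** *There is an absolute constant $\tau>0$ such that, for every fixed $k\ge2$:*

*(a) If $\gamma<1/k$, the longest cycle satisfies $\mathbb E\log_2T_{max}\le k\gamma/(1-k\gamma)$.*

*(b) If $1/k<\gamma<1$, then with probability $1-o(1)$ the graph has the following property. For every choice of XOR functions and root values, all but a fraction $2^{-N^\tau}$ of the initial conditions reach a cycle of length at least $2^{N^\tau}$.*

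The proof uses several known ideas: the cavity comparison of systems differing by one node [12], decorrelation by conditioning on random samples [13], the polarization of conditional entropies under addition [14], and the entropic Freiman–Ruzsa theorem [15]. Its main new step is an inequality showing that feedback cannot appreciably lower the entropy of the response, even after conditioning on a very rare event.

Section II defines the model. Section III derives the theorem from an equidistribution statement, whose proof occupies the appendices. Section IV discusses what remains open.

## II. Definition of the model

Of the $N$ nodes, $M=\lfloor\gamma N\rfloor$ are regulated and the rest are roots. Each regulated node has $k$ input *slots*, and each slot points to an independent uniform node. Self-inputs and repeated inputs are absent with probability bounded away from zero, so forbidding them changes only the constant in part (a). The dynamics over $GF(2)$ is
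$$\vec x(t+1)=S\vec x(t)+R\vec y+\vec b. \tag{1}$$
Here $S_{uv}$ counts, modulo 2, the slots of $u$ pointing to the regulated node $v$. The term $R\vec y$ is the constant input from the roots, and $\vec b$ specifies the functions. We write $\chi(z)=\det(z-S)$.

A slot pointing to a root is *open*. A *configuration* $\omega$ of size $n$ records, for a network with $n$ regulated nodes, which slots are open and where the others point. Its law is $P_n$. Parents, children, ancestors and descendants are always regulated nodes, and a node counts among its own ancestors and descendants.

Except in the proof of part (a), we fix $1/k<\gamma<1$. Positive constants $c,C,\delta$ depend only on $k$ and $\gamma$. We take a large absolute constant $L$, then a small absolute constant $\beta>0$, and put $D=N^\beta$, omitting integer roundings. A quantity is *negligible* if it is $O(N^{-\theta})$ for an absolute $\theta>0$ independent of $\beta$. For small $\beta$, multiplication by a fixed power of $D$ preserves this property.

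Entropy $H$, mutual information $I$ and relative entropy $\mathrm{KL}$ are in nats, and $\mathrm{TV}$ is total variation distance. The *deficiency* of a variable is its relative entropy from the uniform law. Besides the inequalities of Pinsker and Fano, we use the following standard facts [16, 17].

* **Continuity.** If $X$ takes at most $e^\Lambda$ values, changing the law of $(X,Y)$ by $\eta$ in total variation changes $H(X|Y)$ by $O(\eta\Lambda+\sqrt\eta)$.
* **Shearer.** If a random set of coordinates contains each coordinate with probability $p$, its mean deficiency is at most $p$ times the total deficiency.
* **Marton.** If $P$ is a product law on $m$ coordinates, any law $Q$ can be coupled to it with mean Hamming distance at most $\sqrt{m\,\mathrm{KL}(Q\|P)/2}$.
* **Donsker–Varadhan.** $\mathbb E_Q\varphi\le\mathrm{KL}(Q\|P)+\ln\mathbb E_Pe^\varphi$.

Suppose $|\varphi|\le\Lambda$ and $0<\varepsilon\le1$. Applying the last fact to $\varepsilon\varphi/\Lambda$, with $e^x\le1+x+x^2$ for $|x|\le1$, gives
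$$\mathbb E_Q\varphi\le\mathbb E_P\varphi+\varepsilon\,\mathbb E_P|\varphi|+(\Lambda/\varepsilon)\,\mathrm{KL}(Q\|P). \tag{2}$$

## III. Results

### A. Periods and eigenvalues

If $m$ nodes lie on loops, then $z^{M-m}$ divides $\chi$, so $S^M$ has rank at most $m$. Every cycle lies in a translate of the image of $S^M$, whence $T_{max}\le2^m$. Since $\mathbb Em\le\sum_{\ell\ge1}(k\gamma)^\ell$, part (a) follows.

Now suppose that $\chi$ has an irreducible factor of degree $d\ge2$, with a root $\alpha$ and left eigenvector $\vec v$ over $GF(2^d)$. By Eq. (1), the quantity
$$\vec v\cdot\vec x(t)+\vec v\cdot(R\vec y+\vec b)/(1+\alpha)$$
is multiplied by $\alpha$ at each step. The image of $\vec x\mapsto\vec v\cdot\vec x$ is a nonzero additive group invariant under $\alpha$, so it is the whole field. The quantity therefore vanishes for exactly a fraction $2^{-d}$ of the initial conditions. For all others, the period is a multiple of the order of $\alpha$.

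Let $\mathcal F$ be the set of irreducible polynomials $f$ such that

* the degree $d$ of $f$ lies in $[\sqrt D,D/2]$;
* the roots of $f$ have order at least $2^{d/3}$;
* $P_n(f\mid\chi)\le1/N$ for every $n\le M$.

There are $(1+o(1))2^d/d$ irreducible polynomials of degree $d$. The second condition excludes at most $2^{2d/3}$ of them. The third excludes at most $N^3$ in total, because $\chi$ has at most $N$ factors. Hence
$$\sum_{f\in\mathcal F}2^{-\deg f}=(\tfrac12+o(1))\ln D\to\infty. \tag{3}$$
Part (b), with $\tau=\beta/3$, follows once we show that some $f\in\mathcal F$ divides $\chi$ with probability $1-o(1)$.

### B. Feedback topology and node removal

We call a node a *probe* if it has at least $N^{1/10}$ ancestors. We call an open slot an *inlet* if its node has at least $N^{1/10}$ descendants. Probes and inlets are *ports*. Their densities are governed by the positive solutions of the Leaf Removal equations of Ref. [3],
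$$1-\rho_\downarrow=(1-\gamma\rho_\downarrow)^k,\qquad 1-\rho_\uparrow=e^{-k\gamma\rho_\uparrow}. \tag{4}$$

Let $\mathbb A$ be $GF(2)[z]/(f)$ or $GF(2)[z]/(ff')$, with distinct $f,f'\in\mathcal F$. It is a field or a product of two fields, and $\ln|\mathbb A|\le D$. All estimates are uniform in $f,f'$. When $\chi$ is a unit in $\mathbb A$, define the *response*
$$G(u,w)=[(z-S)^{-1}]_{uw}\in\mathbb A,$$
identifying a slot $w$ with its node. An $a\times b$ *array* is the matrix of responses of $a$ probes to $b$ inlets, all sampled uniformly and independently given $\omega$.

To remove a node is to turn it into a root, so that its *child slots*, those pointing to it, become open. We use three kinds of step $\omega\to\omega'$:

* a *row step* removes a uniform probe;
* a *column step* removes the node of a uniform inlet;
* a *mixed step* chooses between these with a fair coin.

A *run* $\omega_0,\omega_1,\dots$ consists of at most $D^{4L}$ mixed steps followed by at most $D^{4L}$ row steps. All sizes below are within $2D^{4L}$ of $M$.

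The removed node was attached to some ports of $\omega'$. We divide them into $m$ *main* and $m'$ *side* ports.

| Step | Main ports | Ideal law of $m$ | Side ports | Ideal law of $m'$ |
|---|---|---|---|---|
| Row | parents that are probes | $\mathrm{Bin}(k,\gamma\rho_\downarrow)$ given $m\ge1$ | child slots that are inlets | $\mathrm{Poi}(k\gamma\rho_\uparrow)$ |
| Column | child slots that are inlets | $\mathrm{Poi}(k\gamma\rho_\uparrow)$ given $m\ge1$ | parents that are probes | $\mathrm{Bin}(k-1,\gamma\rho_\downarrow)$ |

Let $\zeta_j$ consist of these two lists at step $j$, each in random order, and of the coin if there is one. Under the *ideal law* the coin is fair, $m$ and $m'$ are independent with the tabulated laws, and the ports are independent and uniform. In both cases $P(m\ge2)>0$. Put
$$\kappa_j=\mathbb E\,\mathrm{KL}\big(\text{law of }\zeta_j\text{ given }\omega_j\,\big\|\,\text{ideal law}\big).$$

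Appendix A defines *regular* runs. These have typical graph statistics, and $\chi$ remains a unit along them.

**Lemma 1.** *(i) A run started from $P_M$ is regular except with negligible probability.*

*(ii) Let $Q\le KP_n$ with $K\le e^{3D}$, and suppose that a given run started from $Q$ is regular except with negligible probability. Condition on its being regular. Then the law of $\omega_j$ is at most $2KP_{n-j}$, and*
$$\textstyle\sum_j\kappa_j\le4D. \tag{5}$$
*Moreover, the port removed at step $j$, together with $D^{O(1)}$ independent uniform ports of $\omega_j$, forms a family of independent uniform ports of $\omega_{j-1}$, up to negligible total variation.*

We call a law as in (ii) *admissible* for the run. By (i) and Markov's inequality, all but a negligible $P_M$-fraction of configurations have the property that every run started from them is regular modulo $f$, except with negligible probability. We fix such a set and call its members *$f$-good*. For $\mathbb A=GF(2)[z]/(ff')$, good means both $f$-good and $f'$-good.

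### C. Entropy of the response

For a random configuration, let $F(a,b)$ be the entropy of its $a\times b$ array. Both the configuration and the ports are random here. Define the row gain
$$g_r(a,b)=I(X_1+X_2;X_2\mid\Pi),$$
where $\Pi$ is an $(a-1)\times b$ array and $X_1,X_2$ are two further rows. Define $g_c(a,b)$ likewise, with an $a\times(b-1)$ array and two further columns.

Given a scale $A\in[D^6,D^{2L}]$, put $B=D^2A$. A bar denotes the average over the window $A<a\le2A$, $B<b\le2B$. The notation $\bar F(\omega)$ refers to the law of $\omega$.

**Lemma 2.** *In the setting of Lemma 1(ii), a row step $\omega\to\omega'$ with divergence $\kappa$ satisfies*
$$\bar F(\omega)\ge\bar F(\omega')+c\,\bar g_r(\omega')-C\left[\bar F(\omega')/A^2+1/D+BD^2\kappa\right], \tag{6}$$
*and a column step satisfies*
$$\bar F(\omega)\ge\bar F(\omega')+c\,\bar g_c(\omega')-C\left[D^3+BD^2\kappa\right]. \tag{7}$$
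*The same holds for a mixed step conditioned on its coin.*

The lemma is proved in Appendix B. Since entropy is bounded, the gains must be low at some time in a long run. Appendix C shows that this is possible only for a nearly uniform array, and obtains the following statement.

**Proposition 1.** *Let $Q\le e^DP_M$ be supported on good configurations. For $s\le D^9$, the $s\times s$ array has deficiency $o(1)$ under $Q$.*

### D. Connecting feedback topology and dynamics

Fix $s$ with $D^8\le s<D^9$. Draw $\omega$ from $P_M$, probes $u_0,\dots,u_s$, inlets $w_0,\dots,w_s$, and a uniform subset $E\subseteq\{1,\dots,s\}$. Connect the slot $w_i$ to $u_i$ for each $i\in\{0\}\cup E$. Put $\Gamma_{ij}=\delta_{ij}+G(u_i,w_j)$, and write $\Gamma[\,\cdot\,]$ for a principal submatrix. By the determinant lemma, the new network satisfies
$$\chi_{new}=\chi\,\det\Gamma[\{0\}\cup E]\quad\text{in }\mathbb A. \tag{8}$$

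If $\Gamma[E]$ is invertible, we may exchange $\xi_i$ and $\eta_i$ for $i\in E$ in the relation $\eta=\Gamma\xi$. The resulting matrix $\Gamma^E$ is the principal pivot transform. This map is an involution on matrices with invertible $E$-block, and Tucker's identity [18] gives
$$\det\Gamma^E[\{0\}\cup\Delta]=\frac{\det\Gamma[\{0\}\cup(E\triangle\Delta)]}{\det\Gamma[E]},\qquad\Delta\subseteq\{1,\dots,s\}. \tag{9}$$

Call a matrix *bordered* if its $(0,0)$ entry vanishes and all other entries of row 0 and column 0 are nonzero. Let $\mathcal A_f$ be the event that $\omega$ is $f$-good and that, modulo $f$, $\Gamma[E]$ is invertible and $\Gamma^E$ is bordered. By Eqs. (8) and (9), this event implies $f\mid\chi_{new}$.

**Lemma 3.** *Fix the border and the diagonal of a bordered matrix of size at least two over $GF(q)$, and let the other entries be independent and uniform. The matrix is singular with probability at most $1/(q-1)$.*

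*Proof.* Let $r$ and $r'$ be the row and column borders and $W$ the remaining block. The matrix is singular exactly when the form $(x,y)\mapsto x^TWy$ on $r'^\perp\times r^\perp$ is degenerate. Adding $vr^T$ to $W$, with $v$ uniform, leaves this form unchanged. It also makes $W$ uniform, because $r$ has no zero entry. So the form is uniform, and it is degenerate with probability at most $\sum_{i\ge1}q^{-i}$. ∎

**Proposition 2.** *For distinct $f,f'\in\mathcal F$, with $q=2^{\deg f}$ and $q'=2^{\deg f'}$,*
$$P(\mathcal A_f)\ge\frac{1-o(1)}q,\qquad P(\mathcal A_f\cap\mathcal A_{f'})\le\frac{1+o(1)}{qq'}.$$

*Proof of the first bound.* Let $p(\Gamma)$ be the fraction of sets $E$ for which $\Gamma^E$ exists and is bordered. For a uniform matrix $\Gamma$, counting the possible $\Gamma^E$ gives $\mathbb Ep=(1-O(s/q))/q$.

If two different sets $E,E'$ both qualify, then $\Gamma^E$ is bordered and singular on $\{0\}\cup(E\triangle E')$. Lemma 3 gives $\mathbb Ep^2\le2^{-s}+1/(q(q-1))$. Thus $qp\to1$ in probability. By Proposition 1 and Pinsker's inequality, the same holds for the actual $\Gamma$ given that $\omega$ is $f$-good. Since $p\ge0$, the bound follows.

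*Proof of the second bound.* Call the probability $p_2$. We may assume $p_2\ge1/|\mathbb A|\ge e^{-D}$. Condition on $\mathcal A_f\cap\mathcal A_{f'}$.

The conditioned law of $\omega$ satisfies the hypotheses of Proposition 1. Given $\omega$, the ports have mean relative entropy at most $D$ from independent ones. Marton's coupling to independent ports changes $O(\sqrt{sD})$ rows and columns on average. Hence $\Gamma$ has deficiency $O(s^{3/2}D^{3/2})$.

Let $\Xi$ consist of $E$ and of the border and diagonal of $\Gamma^E$. Since
$$H(\Gamma^E|E)=H(\Gamma|E)\ge H(\Gamma)-s,$$
the other $s(s-1)$ entries of $\Gamma^E$ have deficiency $O(s^{3/2}D^{3/2})$ given $\Xi$. By Shearer's inequality, there is a fixed set $J\subseteq\{1,\dots,s\}$ of size $\ell=2D$ such that the off-diagonal entries of $\Gamma^E[J]$ have conditional deficiency $O(\ell^2D^{3/2}s^{-1/2})=o(1)$.

Let $\nu$ count the sets $E'$ that agree with $E$ outside $J$ and satisfy $\det\Gamma[\{0\}\cup E']=0$ in $\mathbb A$. By Eq. (9), $\nu$ is a function of $\Xi$ and $\Gamma^E[J]$. Apply Donsker–Varadhan given $\Xi$, and then Lemma 3 in each of the two fields:
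$$\mathbb E\ln\nu\le o(1)+\ln\Big(1+\frac{2^\ell}{(q-1)(q'-1)}\Big)=\ell\ln2-\ln(qq')+o(1).$$
Given $\Gamma$ and $E\setminus J$, the set $E$ is one of these $\nu$ sets. Therefore $H(E|\Gamma)\le s\ln2-\ln(qq')+o(1)$.

Finally, $\ln(1/p_2)$ is the relative entropy of the conditioned law from the original one, under which $E$ was uniform and independent of everything else. So
$$\ln(1/p_2)\ge s\ln2-H(E|\Gamma)\ge\ln(qq')-o(1).\qquad∎$$

By Eq. (3), Proposition 2 and the second moment inequality, some $\mathcal A_f$ occurs with probability $1-o(1)$.

It remains to return to the original ensemble. Draw $\omega$ from $P_M$, and draw $D^{17/2}$ independent pairs, each consisting of a uniform regulated node and a uniform open slot. Connect each pair with probability $1/2$. Given its number of open slots, a configuration under $P_M$ is uniform, and the operation preserves this property. That number is binomial with variance of order $N$, and it changes by $o(\sqrt N)$. The new network therefore has law within $o(1)$ of $P_M$.

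If a pair is not a probe–inlet pair, one of its ends has fewer than $N^{1/10}$ ancestors or descendants. Its link can lie on a loop only if this set contains the opposite end of some sampled pair, which has negligible probability. Links on no loop do not affect $\chi$.

By (R1) in Appendix A, the number $s+1$ of probe–inlet pairs is binomial and independent of $\omega$, up to negligible total variation. It satisfies $D^8\le s<D^9$ with probability $1-o(1)$. The number of these pairs that are connected has law $\mathrm{Bin}(s+1,\frac12)$, which is within $O(s^{-1/2})$ of $1+\mathrm{Bin}(s,\frac12)$. Thus $\chi$ under $P_M$ has the law of $\chi_{new}$ up to $o(1)$. This proves part (b).

## IV. Discussion and conclusions

The theorem confirms the identification of the topological and dynamical transitions proposed in Ref. [3]. It holds for typical graphs and for all root values, so no choice of external input can restore short cycles for more than a vanishing fraction of states. The periods obtained exceed the quasi-polynomial ones that typical collections of disjoint loops produce [5].

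There is also an algebraic consequence. A factorization over the integers reduces modulo 2, so with probability $1-o(1)$ the integer adjacency matrix has an eigenvalue of algebraic degree at least $N^\tau$.

We have not proved the fully exponential growth predicted in Ref. [3]. Our exponent is small, because the argument needs arrays and runs much larger than the degree of the field and much smaller than $N$. The endpoint $\gamma=1$ is not covered, since the proof uses open slots, and neither is the critical point. Nonlinear update functions would need a substitute for the response $G$.

## Appendix A: Regular runs

A configuration of size $n$ is *regular* if $\chi$ is a unit in $\mathbb A$ and the following hold.

* **(R1)** It has $\rho_\downarrow n$ probes, $k(1-\gamma)n$ open slots and $k(1-\gamma)\rho_\uparrow n$ inlets, up to negligible relative errors.
* **(R2)** It has at least $\delta N$ pairs of probes $(u,p)$ in which the only non-open slot of $u$ points to $p$, and $p$ has no other child.
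* **(R3)** Except with negligible probability, $N^{1/100}$ independent uniform inlets $w_j$ have this property: for every nonzero vector $v$ over a field factor of $\mathbb A$, one has $\sum_jG(u,w_j)v_j\ne0$ for at least a fraction $\delta$ of the probes $u$.

A step $\omega\to\omega'$ is *regular* if the following hold.

* **(S1)** The removed node has no self-input, at most $\ln N$ child slots, and at least one main port.
* **(S2)** No path of $\omega'$ leads from one of its child slots to one of its parents, unless both are ports.
* **(S3)** The sets of probes and inlets change by negligible fractions.

A run is regular if all its configurations and steps are. We first show that each condition fails with negligible probability under $P_n$. For the condition on $\chi$, this is part of the definition of $\mathcal F$.

### 1. Local counts

Explore the ancestors or descendants of a uniform node, stopping at $N^{1/5}$ nodes. The usual breadth-first coupling matches any bounded number of such explorations with independent Galton–Watson trees, with error $O(N^{-1/2})$. The offspring laws are $\mathrm{Bin}(k,\gamma)$ and $\mathrm{Poi}(k\gamma)$, with survival probabilities $\rho_\downarrow$ and $\rho_\uparrow$. Both are supercritical, so the size of a finite tree has an exponential tail. Chebyshev's inequality gives (R1) and (R2), the density of the pairs being $k\gamma(1-\gamma)^{k-1}e^{-k\gamma}\rho_\downarrow$.

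### 2. Spreading of the response

Sample the inlets by rejection from $\tilde b=CN^{1/100}$ uniform slots. Their nodes form a set $\tilde W$ independent of $\omega$. Except with negligible probability, the nodes are distinct and enough inlets are found.

The vector $\phi=\sum_jv_jG(\cdot,w_j)$ solves $z\phi=S\phi+\sum_jv_je_{w_j}$. Let $V\neq\emptyset$ be its support, and let $V_0\subseteq V$ consist of the nodes with no parent in $V$. The equation has two consequences:

* every node of $V_0$ carries a sampled inlet;
* no node outside $V\cup\tilde W$ has exactly one slot pointing into $V$.

Put $m=|V|$ and $t=|V_0|$. Let $x$ be the number of slots pointing into $V$, minus $m-t$. For $1\le y\le N/m$, sum $y^x$ over all pairs $(V,V_0)$ of these sizes that have $V_0\subseteq\tilde W$ and the second property. Different nodes choose their slots independently, and contribute the following factors to the mean:

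* at most $(km/N)(1+my/N)^{k-1}$ for a node of $V\setminus V_0$;
* at most $(1+my/N)^k$ for any other node of $\tilde W$;
* $(1-m/N)^k+O(m^2y^2/N^2)$ for each remaining node.

With $\bar k=kn/N$, we have $\binom n{m-t}(km/N)^{m-t}\le(\bar ke)^m$. Hence
$$\mathbb E\sum y^x\le\tilde b^{\,t}\,(\bar ke^{1-\bar k})^m\exp O\big((m^2y^2+m\tilde by)/N\big). \tag{A1}$$
Here $\bar ke^{1-\bar k}$ is bounded below one. Taking $y=1$ excludes $N^{1/10}\le m\le\delta'N$ for a small constant $\delta'$.

If $m<N^{1/10}$, we claim that $x\ge\max(1,t)$. For each node of $V\setminus V_0$, mark one slot pointing into $V$, so that $x$ counts the unmarked ones. The marked slots generate disjoint trees rooted in $V_0$. Each root has more than $m$ descendants, so an unmarked slot points into each tree, and $x\ge t$. If $x=0$, then $V$ contains all children of its members. A node $w_j$ with $v_j\ne0$ lies in $V$ or has a parent there. So $V$ would contain all descendants of $w_j$, which is impossible.

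Taking $y=N^{1/10}$ in Eq. (A1) bounds the probability of this case by $C\sum_t\tilde b^{\,t}y^{-\max(1,t)}$, which is negligible.

Thus $|V|>\delta'N$ for every nonzero $v$. The resolvent is a polynomial in $S$, so every node of $V$ has an ancestor in $\tilde W$. The mean number of non-probes with such an ancestor is $O(\tilde bN^{1/10})$. Markov's inequality now gives (R3).

### 3. Steps

On a regular configuration, the law of the removed node is at most $C$ times uniform. It therefore suffices to bound failure probabilities for a uniform node. In that case $\omega'$ has law $P_{n-1}$. Given $\omega'$, the removed node has independent uniform slots, and each open slot is its child slot independently with probability $1/(N-n+1)$. This gives (S2) and the first two parts of (S1).

If there is no main port, the number of ancestors (row step) or descendants (column step) of the removed node lies between $N^{1/10}$ and $N^{1/10}\ln N+1$. This has negligible probability by the tree coupling.

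Another node changes status only if the removed node is among the first $N^{1/10}$ found in one of its explorations. This affects $O(N^{1/10})$ nodes on average, which gives (S3).

### 4. Proof of Lemma 1

Let $\xi$ record the label, slots and child slots of the removed node, and the chosen slot in a column step. Let $\pi(\xi|\omega')$ be its law for a uniform choice, conditioned on having a main port and, in a column step, on the chosen slot being open.

By (R1) and Eq. (4), the conditioning event has probability $\rho_\downarrow$ in a row step and $(1-\gamma)\rho_\uparrow$ in a column step, up to negligible errors. These are the densities of probes among nodes and of inlets among slots. So, for a regular step between regular configurations,
$$P_n(\omega)\,P(\text{chosen port}\mid\omega)=(1+\text{negligible})\,P_{n-1}(\omega')\,\pi(\xi|\omega'). \tag{A2}$$
A fair coin can be included on both sides.

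Multiply Eq. (A2) along a run. Starting from $P_M$, the law of $\omega_j$ restricted to runs regular so far is at most $2P_{M-j}$. A union bound over the steps gives (i).

Starting from $Q$, the same product gives the density bound in (ii). It also shows that a conditioned run of length $J$ has density at most $2K$ with respect to $P_{n-J}(\omega_J)\prod_j\pi(\xi_j|\omega_j)$. The chain rule and convexity give
$$\sum_j\mathbb E\,\mathrm{KL}\big(\text{law of }\xi_j\text{ given }\omega_j\,\big\|\,\pi\big)\le\ln(2K).$$
For lists of length at most $\ln N$, the probability of $\zeta_j$ under $\pi$ exceeds its ideal probability by at most a factor $1+\text{negligible}$, by (R1). Data processing yields Eq. (5). The last assertion follows from (S3). ∎

## Appendix B: Entropy balance of a removal

We prove Lemma 2, starting with a row step. Let $Q$ be the actual law of $(\omega',\zeta)$. Let $\tilde Q$ have the same law of $\omega'$, with $\zeta$ ideal. Under both laws, sample $a-1$ probes and $b$ inlets of $\omega'$ independently of $\zeta$, and call their array $\Pi$. Then $\mathrm{KL}(Q\|\tilde Q)=\kappa$. Put $\varepsilon=1/D$ and $\Lambda=10BD$.

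Working in $\omega'$, define:

* the rows $X_1,\dots,X_m$ of the main ports, and their sum $U$;
* the sum $Y$ of the columns of the side ports;
* the sum $\lambda$ of the responses of main ports to side ports.

A response vanishes unless there is a path from the slot to the node. So parents and child slots that are not ports contribute nothing. This uses (S2), and the fact that the sampled ports miss their few ancestors or descendants except with negligible probability. By Schur's formula, the array of $\omega$ on the sampled ports and the removed probe is then
$$Z^*=\begin{pmatrix}\Pi+YU^*\\U^*\end{pmatrix},\qquad U^*=\frac U{z-\lambda},$$
where $z-\lambda=\chi_\omega/\chi_{\omega'}$ is a unit. By Lemma 1, $F_\omega(a,b)$ equals $H_Q(Z^*)$ up to a negligible error. We compare $Z^*$ with $Z=(\Pi,U)$.

### 1. Feedback loses little entropy

Introduce the linear relations
$$\mathcal L=\{(v,\Pi v):Uv=0\},\qquad\mathcal L_+=\{(v,t,\Pi v+Yt):Uv+\lambda t=0\},$$
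with $v\in\mathbb A^b$ and $t\in\mathbb A$. Each of $Z$, $Z^*$ and $\mathcal L_+$ determines $\mathcal L$.

The pair $(Z^*,\mathcal L_+)$ determines $Z$. To see this, work in one field factor. If $U^*=0$, then $Z=Z^*$. Otherwise choose $(v,1,x)\in\mathcal L_+$. Then
$$1-U^*v=\frac z{z-\lambda},\qquad x-(\Pi+YU^*)v=Y(1-U^*v),$$
which determine $\lambda$ and $Y$, and hence $Z$. Consequently
$$H_Q(Z^*)\ge H_Q(\mathcal L)+H_Q(Z|\mathcal L_+)=H_Q(Z)-I_Q(Z;\mathcal L_+|\mathcal L). \tag{B1}$$

We first bound the last term under $\tilde Q$, where we call it $\tilde I$. Take an infinite sequence of independent inlets, and let $Z_b,\mathcal L_b$ use the first $b$. The side ports can be taken to be the next $m'$ inlets. Then $\mathcal L_+$ is a function of $m'$ and $\mathcal L_{b+m'}$.

Let $\Upsilon$ record, in each field factor, the first column of $Z_{2B}$ whose $U$-entry is nonzero, with its index, if there is one. Then $H(\Upsilon)=O(AD)$, and $(\mathcal L_b,\Upsilon)$ determines $Z_b$ for every $b\le2B$. Hence
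$$\tilde I\le\mathbb E_{m'}\big[H(\Upsilon|\mathcal L_b)-H(\Upsilon|\mathcal L_{b+m'})\big].$$
Since $\mathcal L_{b+1}$ determines $\mathcal L_b$, these entropies decrease with $b$. Telescoping shows that the window average of $\tilde I$ is $O(AD/B)$.

Given $\mathcal L$, there are at most $e^{5BD}$ possibilities for $\mathcal L_+$. Let $\varrho(\cdot|\mathcal L)$ be the mixture of $\tilde Q(\cdot|\mathcal L)$ and the uniform law on them, with weights $1-\varepsilon$ and $\varepsilon$. Put
$$\varphi=\ln\frac{\tilde Q(\mathcal L_+|Z)}{\varrho(\mathcal L_+|\mathcal L)}\le\Lambda.$$
Then
$$I_Q(Z;\mathcal L_+|\mathcal L)\le\mathbb E_Q\ln\frac{Q(\mathcal L_+|Z)}{\varrho(\mathcal L_+|\mathcal L)}\le\kappa+\mathbb E_Q\varphi.$$
Under $\tilde Q$ we have $\mathbb E\varphi\le\tilde I+2\varepsilon$ and $\mathbb Ee^{-\varphi}\le1$. It follows that $\mathbb E|\varphi|\le\tilde I+3$, and that truncating $\varphi$ below at $-\Lambda$ raises its mean by at most $e^{-\Lambda}$. Equation (2) gives
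$$I_Q(Z;\mathcal L_+|\mathcal L)\le2\tilde I+C\varepsilon+C\Lambda\kappa/\varepsilon. \tag{B2}$$

### 2. Addition gains entropy

Let $r_a=F_{\omega'}(a,b)-F_{\omega'}(a-1,b)$. By exchangeability of the rows, $r_a$ decreases with $a$, and $r_a\le F_{\omega'}(a,b)/a$. Put $\mathcal I=\mathbb E_m[r_a-r_{a+m}]$, with $m$ ideal. Telescoping shows that its window average is $O(\bar F(\omega')/A^2)$.

Work first under $\tilde Q$. For $m\ge2$, conditioning on $X_3,\dots,X_m$ gives
$$H(U|\Pi,m)\ge H(X_1+X_2|\Pi)-I(X_1,X_2;X_3,\dots,X_m|\Pi)\ge r_a+g_r-2(r_a-r_{a+m}).$$
For $m=1$ the left side is $r_a$. Therefore
$$\Delta:=H_{\tilde Q}(U|\Pi)-r_a\ge c\,g_r-2\mathcal I. \tag{B3}$$

To transfer this to $Q$, we control the fluctuations of
$$\psi=-\ln\tilde Q(U|\Pi),\qquad\iota_i=-\ln\mu(X_i|\Pi),\qquad\iota'=-\ln\tilde Q(X_1|\Pi,m,X_2,\dots,X_m),$$
where $\mu(\cdot|\Pi)$ is the conditional law of the row of a uniform probe.

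Summing over $X_1$ shows that $\mathbb Ee^{\iota'-\psi}\le1$ and $\mathbb Ee^{\iota'-\iota_1}\le1$. Also $\mathbb E(\iota_1-\iota')\le\mathcal I$. Hence $\mathbb E(\iota_1-\psi)^+\le\mathcal I+2$, and
$$\mathbb E|\psi-\iota_1|\le\Delta+2\mathcal I+4.$$
On the event $m\ge2$, whose probability is a positive constant, $\iota_2$ plays the same role as $\iota_1$. So $\mathbb E|\iota_1-\iota_2|\le C(\Delta+2\mathcal I+4)$.

Given $\omega'$ and the ports of $\Pi$, the variables $\iota_1,\iota_2$ are independent and identically distributed. Let $\hat\iota$ be their conditional mean. Jensen's inequality gives
$$\mathbb E|\psi-\hat\iota|\le C(\Delta+2\mathcal I+4).$$
The variable $\hat\iota$ has the same law under $Q$ and $\tilde Q$. Truncating $\psi$ above at $\Lambda$ changes its $\tilde Q$-mean by at most $\varepsilon$, because $U$ has at most $e^{2BD}$ values.

Apply Eq. (2) to $\min(\hat\iota,\Lambda)-\min(\psi,\Lambda)$. Together with $H_Q(U|\Pi)\ge\mathbb E_Q\psi-\kappa$ and Eq. (B3), this yields
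$$H_Q(U|\Pi)\ge r_a+c\,g_r-C(\mathcal I+\varepsilon+\Lambda\kappa/\varepsilon). \tag{B4}$$

Since $H_Q(Z)=F_{\omega'}(a-1,b)+H_Q(U|\Pi)$, averaging Eqs. (B1), (B2) and (B4) proves Eq. (6).

For a column step, Schur's formula gives the transpose of the same construction. About $m$ and $m'$ we used only their independence, their bounded means, $m\ge1$ and $P(m\ge2)>0$. The proof thus applies with rows and columns exchanged. The two telescoped errors become $O(BD/A)$ and $O(\bar F/B^2)$, and both are $O(D^3)$. This proves Eq. (7). ∎

## Appendix C: Growth and saturation of the entropy

### 1. A quadratic lower bound

**Lemma 4.** *If $\mathbb A$ is a field and $Q$ is admissible for $A^2$ row steps, then $\bar F\ge cA^2$ under $Q$.*

*Proof.* Consider any time of the conditioned run. Let $\mu$ be the law of a further row given the $(a-1)\times b$ array $\Pi$. Put $\delta(\Pi)=1-\max_V\mu(V)$, the maximum being over proper subspaces of $\mathbb A^b$. By (R3), $\mathbb E\delta(\Pi)\ge\delta/2$.

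For vectors $v_i$ independent over $GF(2)$, the chain rule in a basis extending them gives
$$H(\mu)\ge\sum_iH\big(X\mid X\bmod\{0,v_i\}\big)\ge\ln2\sum_i\big[1-\mathrm{TV}(\mu,\mu+v_i)\big],$$
where $X$ has law $\mu$. Sample $b-1$ vectors $X+X'$, with $X,X'$ independent of law $\mu$, and keep those outside the span of their predecessors. Each is kept with probability at least $\delta(\Pi)$. Therefore
$$H(\mu)\ge(b-1)\ln2\,\big[\delta(\Pi)-\mathbb E\,\mathrm{TV}(\mu+X,\mu+X')\big].$$

Compare $\mu+X_2$ first with the law of $X_1+X_2$ given $(\Pi,X_2)$, and then with its law given $\Pi$. By Pinsker's inequality, the mean distances are at most $\sqrt{(r_a-r_{a+1})/2}$ and $\sqrt{g_r/2}$. Hence
$$\frac\delta2\le\sqrt{2g_r}+\sqrt{2(r_a-r_{a+1})}+\frac{r_a}{(b-1)\ln2}.$$

The window averages of $r_a-r_{a+1}$ and of $r_a/b$ are $O(\bar F/A^2)$. So $\bar g_r$ is bounded below whenever $\bar F/A^2$ is less than a small constant. In all cases, then, $\bar g_r\ge c-C\bar F/A^2$, and Eq. (6) becomes
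$$\bar F(\omega_{j-1})\ge(1-C/A^2)\,\bar F(\omega_j)+c-CBD^2\kappa_j.$$
Iterating $A^2$ times and using Eq. (5) gives $\bar F(\omega_0)\ge cA^2-O(AD^5)$. Since $A\ge D^6$, the lemma follows. ∎

### 2. Proof of Proposition 1

For laws $\sigma,\sigma'$ on a finite vector space over $GF(2)$, the Ruzsa distance is
$$d[\sigma;\sigma']=H(\sigma*\sigma')-\tfrac12H(\sigma)-\tfrac12H(\sigma').$$
It is nonnegative and satisfies the triangle inequality. We identify a subgroup with its uniform law. Theorem 1.8 of Ref. [15] implies that every $\sigma$ has a subgroup $\mathcal H$ with
$$d[\sigma;\mathcal H]\le6\,d[\sigma;\sigma]. \tag{C1}$$
Distinct subgroups are at distance at least $\frac12\ln2$. From $H(\sigma)\le H(\sigma*\mathcal H)=H(\sigma\bmod\mathcal H)+\ln|\mathcal H|$ we also get
$$H(\sigma\bmod\mathcal H)\le2d[\sigma;\mathcal H],\qquad\ln|\mathcal H|-H(\sigma)\le2d[\sigma;\mathcal H]. \tag{C2}$$

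Take $A=D^L$. In this proof *small* means $O(A^{-\theta})$ for an absolute $\theta>0$ independent of $L$. For large $L$, fixed powers of $D$ are absorbed in this notation.

**Step 1: a time with low gains.** Run $A^{3/2}$ mixed steps from $Q$, conditioned to be regular. Given the coin of step $j$, the divergence is at most $3\kappa_j$, and the law of $\omega_{j-1}$ changes negligibly. The law of $\omega_j$ changes by $O(\sqrt{\kappa_j})$ in total variation, so the gains change by $O(BD\sqrt{\kappa_j}+1)$. Revealing the coin lowers $\bar F(\omega_j)$ by at most $\ln2$ on average. Lemma 2 therefore gives
$$\bar F(\omega_{j-1})\ge\bar F(\omega_j)+c(\bar g_r+\bar g_c)(\omega_j)-C\big[D^3+BD\sqrt{\kappa_j}+BD^2\kappa_j\big].$$
By Eq. (5), the errors sum to $O(A^{7/4}D^4)$. Since $\bar F\le4A^2D^3$, there is a time $j$ with
$$(\bar g_r+\bar g_c)(\omega_j)=O(A^{1/2}D^3),\qquad\bar F(\omega_0)\ge\bar F(\omega_j)-O(A^{7/4}D^4). \tag{C3}$$
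Steps 2 to 4 concern $\omega_j$.

**Step 2: single entries are nearly uniform on cosets.** Let $h(a,b)$ be the entropy of one entry of an $(a+1)\times(b+1)$ array given all the others. It lies in $[0,D]$ and decreases in both arguments.

Put $W=A^{3/4}$, $a_0=a-W$ and $b_0=b-W$. The nonnegative quantities
$$g_r(a,b)/W,\qquad g_c(a,b)/W,\qquad h(a_0,b_0)-h(a,b)$$
have small window averages. By Markov's inequality they are small for all but a small fraction of the pairs $(a,b)$. Fix such a pair.

Sample $a_0$ probes and $b_0$ inlets, and call them *pinned*. For a further probe $u$ and inlet $w$, let $\Theta(u,w)$ be the resulting array without its corner $G(u,w)$. Let $\sigma(u,w)$ be the conditional law of the corner given $\Theta(u,w)$.

Apply the chain rule along the rows to both terms of $g_r=H(X_1+X_2|\Pi)-H(X_1|X_2,\Pi)$. Adding conditions in the first term and dropping some in the second gives
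$$g_r\ge\sum_{i\le b}I(X_{1i}+X_{2i};X_{2i}\mid\Theta_i),\qquad\Theta_i=(\Pi,X_{1,<i},X_{2,<i}).$$
So the term is small for some $i>b_0$.

Let $u_1,u_2$ be the probes of the two rows and $w$ the inlet of column $i$. Then $\Theta_i$ determines $\Theta(u_1,w)$ and $\Theta(u_2,w)$. The mean relative entropy of the law of $(X_{1i},X_{2i})$ given $\Theta_i$ from $\sigma(u_1,w)\otimes\sigma(u_2,w)$ is
$$2h(a_0,b_0)-H(X_{1i},X_{2i}|\Theta_i)\le2[h(a_0,b_0)-h(a,b)],$$
which is small. By Pinsker's inequality and continuity, $\mathbb E\,d[\sigma(u_1,w);\sigma(u_2,w)]$ is small. The column gain shows in the same way that $\mathbb E\,d[\sigma(u,w_1);\sigma(u,w_2)]$ is small.

Equation (C1) and the triangle inequality provide subgroups $\mathcal H(u,w)$, depending only on $\Theta(u,w)$, at small mean distance from $\sigma(u,w)$. Distinct subgroups are separated, so resampling $u$ or $w$ changes $\mathcal H(u,w)$ only with small probability.

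Let $\mathcal H_0$ be its most likely value given $\omega_j$ and the pinned ports. Given these, further ports are independent. Hence
$$P(\mathcal H(u,w)\ne\mathcal H_0)\quad\text{and}\quad\mathbb E\,d[\sigma(u,w);\mathcal H_0]\quad\text{are small}. \tag{C4}$$

**Step 3: the subgroup is an ideal.** Let $V_1$ and $V_2$ be the sets of first and second members of the pairs in (R2). They have equal size, at least $\delta N$.

The information $I(1_{u\in V_i};G(u,w)\mid\Theta(u,w))$ is at most the drop in the conditional entropy of this bit when one column is added. These drops sum to at most $\ln2$ over $b$. After discarding another small fraction of the window, we may assume that both informations are small. Conditioning on $u\in V_i$ then changes $\sigma(u,w)$ by a small mean total variation.

Choose a uniform pair $(u,p)$. The equation at $u$ gives $G(p,w)=zG(u,w)$ for every inlet not located at $u$. Apart from an event of negligible probability, the row and corner for $p$ are thus $z$ times those for $u$, and all other entries agree. It follows that $\mathbb E\,\mathrm{TV}(\sigma(p,w),z\sigma(u,w))$ is small.

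Both $u$ and $p$ have laws at most $C$ times that of a uniform probe, so Eq. (C4) applies to each. Hence $\mathbb E\,d[\mathcal H_0;z\mathcal H_0]$ is small, and $z\mathcal H_0=\mathcal H_0$ except with small probability. Since $z$ generates $\mathbb A$, such a subgroup is an ideal. It is either $\mathbb A$ or has zero projection on some field factor.

**Step 4: the ideal is the whole ring.** Fix a field factor $\mathbb F$. Predict the $\mathbb F$-component of $G(u,w)$ by its most likely value given $\Theta(u,w)$. Let $e$ be the error probability given $\omega_j$ and the pinned ports. Let $\mathcal B$ be the event that $\mathcal H_0$ projects to zero in $\mathbb F$.

The error of the best guess is at most the entropy. So Eqs. (C2) and (C4) give $\mathbb E[e1_{\mathcal B}]\le\eta$ for a small $\eta$, and
$$P(\mathcal B)\le\sqrt\eta+P(e\le\sqrt\eta).$$

Suppose that $P(e\le\sqrt\eta)\ge1/A$, and condition on this event. The law of $\omega_j$ is then at most $2Ae^DP_{M-j}$. It is admissible for $A^4$ further row steps, because $\omega_0$ is good. Lemma 4 at scale $A^2$ shows that a fresh $2A^2\times2D^2A^2$ array over $\mathbb F$ has entropy at least $cA^4$.

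On the other hand, all the $\Theta(u,w)$ for this array are specified by $O(A^3D^2)$ elements of $\mathbb A$. Given these, each entry is predicted with error at most $\sqrt\eta$. Fano's inequality bounds the entropy by
$$O(A^3D^3)+O(A^4D^3\eta^{1/4})=o(A^4).$$
This is a contradiction. So $P(\mathcal B)$ is small, and $\mathcal H_0=\mathbb A$ except with small probability.

**Step 5: return to the initial law.** By Eqs. (C2) and (C4), $\ln|\mathbb A|-h(a_0,b_0)$ is small. Hence $\ln|\mathbb A|-h(a,b)$ is small on all but a small fraction of the window.

The chain rule gives $F(a,b)\ge ab\,h(a,b)$. The window average of the deficiency at time $j$ is therefore $AB$ times a small quantity. By Eq. (C3), the same holds at time 0, and removing the conditioning on regularity changes it negligibly.

Deficiency is superadditive over disjoint blocks, and an $a\times b$ array contains $\lfloor a/s\rfloor\lfloor b/s\rfloor$ disjoint $s\times s$ arrays. So the $s\times s$ array has deficiency $s^2$ times a small quantity. For $s\le D^9$ and $L$ large enough, this is $o(1)$. ∎
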